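# Equivariant maps of compact abelian groups: a proof by averaging increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya proved that a continuous equivariant map between affine actions on compact connected abelian groups is an affine map plus the exponential of a map whose values have bounded orbits. We give a short, self-contained proof. Each increment $y\mapsto f(x+y)-f(y)$ is uniquely a constant plus the exponential of a function of mean zero, and every assertion of the theorem follows by substitution into this decomposition. The proof uses neither van Kampen's theorem, nor approximation by tori, nor fundamental groups. We also deduce Bhattacharya's two classification theorems for translation flows.

## 1. Introduction

### Notation and statement

Let $G$ and $H$ be compact Hausdorff abelian groups, written additively, with $G$ connected. Put $\mathbb T=\mathbb R/\mathbb Z$, and let $\widehat H$ be the group of continuous homomorphisms $H\to\mathbb T$. Pontryagin duality identifies $H$ with $\operatorname{Hom}(\widehat H,\mathbb T)$, with the topology of pointwise convergence. Let
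$$L(H)=\operatorname{Hom}(\widehat H,\mathbb R),$$
also with the topology of pointwise convergence. The exponential map $E:L(H)\to H$ is reduction modulo $1$.

A continuous homomorphism $B:H\to H'$ of compact abelian groups induces a continuous linear map $B_*:L(H)\to L(H')$, given by $(B_*p)(\phi)=p(\phi\circ B)$. It satisfies $EB_*=BE$.

Affine actions $\rho,\sigma$ of a discrete group $\Gamma$ on $G,H$ have the form
$$\rho(\gamma)x=A_\gamma x+a_\gamma,\qquad \sigma(\gamma)z=B_\gamma z+b_\gamma,$$
where $A_\gamma,B_\gamma$ are continuous automorphisms. They are *automorphism actions* when the translation parts vanish. Put $\sigma_*(\gamma)=(B_\gamma)_*$.

**Theorem 1.** *Let $f:G\to H$ be continuous, with $f\circ\rho(\gamma)=\sigma(\gamma)\circ f$ for all $\gamma\in\Gamma$. Then there are $c\in H$, a continuous homomorphism $\theta:G\to H$ and a continuous map $S:G\to L(H)$ such that:*

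*(a) $S(0)=0$, and the $\sigma_*$-orbits of all the points $S(x)$ lie in one compact set, so in particular they are bounded;*

*(b) $f(x)=c+\theta(x)+E(S(x))$ for all $x\in G$.*

*If $\rho$ is an automorphism action, then $S\circ\rho(\gamma)=\sigma_*(\gamma)\circ S$ for all $\gamma$.*

This contains [3, Theorem 1]. There $G$ and $H$ are both connected and metrizable, and the last assertion assumes that both actions are by automorphisms.

### Previous work

Adler and Palais [1] and Arov [2] showed that topological conjugacies between ergodic toral automorphisms are affine. Walters [12] extended this to certain affine transformations of compact connected abelian groups. Bhattacharya [3] proved Theorem 1 and deduced rigidity for expansive actions of arbitrary discrete groups.

His proof quotes van Kampen's theorem [11]: every continuous map $G\to\mathbb T$ is uniquely the sum of a constant, a character, and the reduction modulo $1$ of a continuous real function vanishing at $0$. Gorin [8] extended that theorem to commutative Banach algebras, and Scheffer [9] extended it to locally compact abelian targets. It remains the starting point of later rigidity results such as [4] and [5].

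The simplest complete proof of Theorem 1 known to me combines [3] with the short proof of van Kampen's theorem by Bhattacharya and Ward [5, Theorem 3.1]. It has six steps.

1. Prove van Kampen's theorem for tori, using fundamental groups and the lifting criterion for covering spaces.
2. Find a small closed subgroup $K\subset G$ such that $G/K$ is a torus. This uses duality for $G$, torsion-freeness of $\widehat G$, and the structure of finitely generated abelian groups.
3. Approximate the given map by a continuous $K$-invariant map, and lift the error.
4. Prove uniqueness, by showing that the difference of two real parts is additive and therefore zero.
5. Assemble the decompositions over the characters of $H$.
6. Compare the decompositions of $f\circ\rho(\gamma)$ and $\sigma(\gamma)\circ f$, correcting for the moved base point.

### What is new

The contribution is the proof in Section 2. It lifts the *increments* of $f$, and normalizes the lifts by their *mean* instead of their value at a base point.

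Increments lift simply because $G$ is connected, so steps 1–3 disappear. Step 4 reduces to the fact that a constant of mean zero is zero. Affine automorphisms preserve the mean, so step 6 needs no correction term. Step 5 is retained from [3].

The only outside results used are the existence and uniqueness of Haar measure on $G$, and the duality for $H$ that is already needed to define $E$. Van Kampen's theorem comes out as a special case.

The individual devices are classical. Uniformly close circle-valued maps differ by an exponential, and averaging cocycles over a compact group is standard. The mean of a lifted increment is a rotation number, in the spirit of Schwartzman [10] and Exel [7]. I claim no priority for these devices or for their use in the non-equivariant case, and I have not compared the argument with the original proofs in [8], [9] and [11].

## 2. Proof of Theorem 1

Integrals are taken against the Haar probability measure of $G$. By its uniqueness, this measure is preserved by continuous automorphisms as well as translations, and hence by every $\rho(\gamma)$.

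Call a map $v:G\to L(H)$ *centred* if it is continuous and $\int v(y)(\phi)\,dy=0$ for every $\phi\in\widehat H$. We have the following uniqueness principle.

> **(U)** If $z+E\circ v=z'+E\circ v'$ with $z,z'\in H$ and $v,v'$ centred, then $v=v'$ and $z=z'$.

Indeed, each coordinate of $v-v'$ is continuous and takes values in a single coset of $\mathbb Z$. It is constant because $G$ is connected, and its mean is zero.

**Lemma.** *For every continuous $f:G\to H$ there are a map $\theta:G\to H$ and a continuous map $D:G\times G\to L(H)$, with each $D(x,\cdot)$ centred, such that*
$$f(x+y)-f(y)=\theta(x)+E(D(x,y))\qquad(x,y\in G).\tag{1}$$

*Proof.* First let $H=\mathbb T$, so that $L(H)=\mathbb R$. Put $u_x(y)=f(x+y)-f(y)$, and let $0<\varepsilon<1/2$. By uniform continuity of $f$, if $x-x'$ is close enough to $0$, then
$$u_x-u_{x'}=f(x+\cdot)-f(x'+\cdot)$$
takes values in the arc $E((-\varepsilon,\varepsilon))$. Inverting $E$ on this arc gives
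$$u_x-u_{x'}=E\circ r,\qquad r:G\to(-\varepsilon,\varepsilon)\ \text{continuous}.\tag{2}$$

Hence the set of $x$ for which $u_x=E\circ h_x$ with some continuous $h_x:G\to\mathbb R$ is both open and closed. It contains $0$, so it is all of $G$. Put
$$\theta(x)=E\Big(\int h_x\Big),\qquad D(x,\cdot)=h_x-\int h_x .$$
Then (1) holds. In the situation of (2), principle (U) gives $D(x,\cdot)-D(x',\cdot)=r-\int r$, whose supremum norm is at most $2\varepsilon$. Since each $D(x,\cdot)$ is continuous, $D$ is jointly continuous.

For general $H$, apply this case to $\phi\circ f$ for each $\phi\in\widehat H$, obtaining $\theta_\phi$ and $D_\phi$. By (U), both are additive in $\phi$. They are therefore the coordinates of maps $\theta:G\to H$ and $D:G\times G\to L(H)$, and all the required properties hold coordinatewise. ∎

*Proof of Theorem 1.* Take $\theta$ and $D$ from the Lemma, and put
$$c=f(0),\qquad S(x)=D(x,0).$$
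Setting $y=0$ in (1) gives (b), which also shows that $\theta$ is continuous. Setting $x=0$ and using (U) gives $S(0)=0$.

Add the instances of (1) at $(x,x'+y)$ and at $(x',y)$:
$$f(x+x'+y)-f(y)=\theta(x)+\theta(x')+E\big(D(x,x'+y)+D(x',y)\big).$$
The argument of $E$ is centred in $y$. Comparing with (1) at $(x+x',y)$, principle (U) gives $\theta(x+x')=\theta(x)+\theta(x')$.

Finally, fix $\gamma\in\Gamma$. Since $\rho(\gamma)(x+y)=A_\gamma x+\rho(\gamma)y$, equivariance gives
$$f(A_\gamma x+\rho(\gamma)y)-f(\rho(\gamma)y)=B_\gamma\big(f(x+y)-f(y)\big).$$
Substitute (1) on both sides:
$$\theta(A_\gamma x)+E\big(D(A_\gamma x,\rho(\gamma)y)\big)=B_\gamma\theta(x)+E\big(\sigma_*(\gamma)D(x,y)\big).$$
Both arguments of $E$ are centred in $y$. On the left this is because $\rho(\gamma)$ preserves Haar measure. On the right, every coordinate is a coordinate of $D(x,\cdot)$. By (U),
$$\sigma_*(\gamma)D(x,y)=D(A_\gamma x,\rho(\gamma)y).\tag{3}$$
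At $y=0$ this reads
$$\sigma_*(\gamma)S(x)=D(A_\gamma x,a_\gamma).$$
The right side lies in the compact set $D(G\times G)$, which proves (a). If $a_\gamma=0$, it equals $S(\rho(\gamma)x)$, which proves the last assertion. ∎

## 3. Consequences

The proof of Theorem 1 is complete. This section derives the other two theorems of [3] from the same decomposition.

### Uniqueness and homeomorphisms

Equivariance was used only in the last paragraph of the proof. Thus every continuous $f:G\to H$ can be written as
$$f=f(0)+\theta_f+E\circ S_f,$$
with $\theta_f$ a continuous homomorphism, $S_f$ continuous and $S_f(0)=0$.

Suppose that also $f=z+\eta+E\circ T$, with $z\in H$, $\eta$ a homomorphism and $T$ continuous. Then
$$f(x+y)-f(y)=\eta(x)+E\big(T(x+y)-T(y)\big),$$
and the argument of $E$ is centred in $y$. By (U),
$$\eta=\theta_f,\qquad D(x,y)=T(x+y)-T(y).\tag{4}$$
In particular $S_f=T-T(0)$, so the decomposition is unique. For $H=\mathbb T$, this is van Kampen's theorem.

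*If $f$ is a homeomorphism, then $\theta_f$ is an isomorphism of topological groups.* Indeed, $H$ is then connected, so $g=f^{-1}$ has a decomposition too, and
$$\mathrm{id}_G=g\circ f=\text{constant}+\theta_g\theta_f+E\circ\big((\theta_g)_*S_f+S_g\circ f\big).$$
Applying (4) to $\mathrm{id}_G$ gives $\theta_g\theta_f=\mathrm{id}_G$. By symmetry, $\theta_f\theta_g=\mathrm{id}_H$.

### Conjugacy

**Corollary 2** ([3, Theorem 3]). *Translation actions of $\Gamma$ on $G$ and $H$ are topologically conjugate if and only if they are conjugate by a continuous group isomorphism.*

*Proof.* A topological conjugacy $f$ satisfies $f(a_\gamma+y)-f(y)=b_\gamma$ for all $y$. By (1) and (U), $\theta_f(a_\gamma)=b_\gamma$. So the isomorphism $\theta_f$ is a conjugacy. The converse is immediate. ∎

Identity (3) gives a counterpart for all affine actions.

**Corollary 3.** *Every $f$ as in Theorem 1 is homotopic, through equivariant maps, to an affine map. Topologically conjugate affine actions on $G$ and $H$ are conjugate by an affine homeomorphism.*

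*Proof.* Put $S^\circ=S-\int S$, integrating coordinatewise. By (4), $S^\circ(y)=-\int D(x,y)\,dx$. Integrating (3) over $x$ therefore gives
$$S^\circ\circ\rho(\gamma)=\sigma_*(\gamma)\circ S^\circ .$$
Hence each map $f_t=f-E\circ(tS^\circ)$, $0\le t\le1$, is equivariant. We have $f_0=f$, and $f_1=c+E(\int S)+\theta_f$ is affine. If $f$ is a homeomorphism, so are $\theta_f$ and $f_1$. ∎

### Orbit equivalence

Two flows are *orbit equivalent* if some homeomorphism maps the orbits of one onto the orbits of the other. The countability argument below is a condensed form of the one in [3], where the idea is credited to Benardete [6].

**Corollary 4** ([3, Theorem 2]). *Let $\alpha:\mathbb R\to G$ and $\beta:\mathbb R\to H$ be continuous homomorphisms. Their translation flows are orbit equivalent if and only if there are a continuous isomorphism $\theta:G\to H$ and a real $\kappa\neq0$ with $\theta(\alpha(t))=\beta(\kappa t)$ for all $t$.*

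*Proof.* Such a $\theta$ maps $x+\alpha(\mathbb R)$ onto $\theta(x)+\beta(\mathbb R)$, so it is an orbit equivalence.

Conversely, let $f$ be an orbit equivalence. After composing with a translation, we may assume $f(0)=0$. Then $f(\alpha(\mathbb R))=\beta(\mathbb R)$, and $f=\theta+E\circ S$ with $\theta$ an isomorphism.

Every continuous homomorphism $\mathbb R\to\mathbb T$ is $t\mapsto st \bmod 1$ for a unique real $s$. Applying this coordinatewise gives $p,q\in L(H)$ with
$$\theta(\alpha(t))=E(tp),\qquad\beta(t)=E(tq).$$
Since $f$ and $\theta$ are bijective, $p=0$ if and only if $q=0$. In that case take $\kappa=1$.

Otherwise, fix $\phi\in\widehat H$ with $q(\phi)\ne0$. The continuous path $w(t)=tp+S(\alpha(t))$ satisfies $E(w(t))=f(\alpha(t))\in\beta(\mathbb R)$. It therefore lies in $\mathbb Rq+\operatorname{Hom}(\widehat H,\mathbb Z)$.

For any $\psi\in\widehat H$, the continuous linear functional
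$$\lambda(v)=q(\phi)v(\psi)-q(\psi)v(\phi)$$
maps this set into the countable set $q(\phi)\mathbb Z+q(\psi)\mathbb Z$. So
$$\lambda(w(t))=t\lambda(p)+\lambda(S(\alpha(t)))$$
is constant in $t$. The last term is bounded because $G$ is compact, so $\lambda(p)=0$. As $\psi$ was arbitrary, $p=\kappa q$ with $\kappa=p(\phi)/q(\phi)$. Finally $\kappa\neq0$, because $p\ne0$. ∎

## References

[1] R. L. Adler and R. Palais, *Homeomorphic conjugacy of automorphisms on the torus*, Proc. Amer. Math. Soc. 16 (1965), 1222–1225.

[2] D. Z. Arov, *Topological similitude of automorphisms and translations of compact commutative groups*, Uspekhi Mat. Nauk 18 (1963), 133–138.

[3] S. Bhattacharya, *Orbit equivalence and topological conjugacy of affine actions on compact abelian groups*, Monatsh. Math. 129 (2000), 89–96; arXiv:math/9903164. Theorem numbers refer to the arXiv version.

[4] S. Bhattacharya, T. Ceccherini-Silberstein and M. Coornaert, *Surjunctivity and topological rigidity of algebraic dynamical systems*, arXiv:1702.06201.

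[5] S. Bhattacharya and T. Ward, *Finite entropy characterizes topological rigidity on connected groups*, Ergodic Theory Dynam. Systems 25 (2005), 365–373; arXiv:math/0302039.

[6] D. Benardete, *Topological equivalence of flows on homogeneous spaces, and divergence of one-parameter subgroups of Lie groups*, Trans. Amer. Math. Soc. 306 (1988), 499–527.

[7] R. Exel, *Rotation numbers for automorphisms of C\*-algebras*, Pacific J. Math. 127 (1987), 31–89.

[8] E. A. Gorin, *A function-algebra variant of a theorem of Bohr–van Kampen*, Math. USSR-Sb. 11 (1970), 233–243.

[9] W. Scheffer, *Maps between topological groups that are homotopic to homomorphisms*, Proc. Amer. Math. Soc. 33 (1972), 562–567.

[10] S. Schwartzman, *Asymptotic cycles*, Ann. of Math. (2) 66 (1957), 270–284.

[11] E. R. van Kampen, *On almost periodic functions of constant absolute value*, J. London Math. Soc. 12 (1937), 3–6.

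[12] P. Walters, *Topological conjugacy of affine transformations of compact abelian groups*, Trans. Amer. Math. Soc. 140 (1969), 95–107.
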